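\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fh}{\mathfrak h}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\sw}{\mathsf w}
\newcommand{\CS}{\mathcal S}
\newcommand{\gp}[1]{\langle #1\rangle}
\DeclareMathOperator{\ad}{ad}

\title[Commutator equations]{Commutator equations in free nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an algorithm that decides whether an element of a free nilpotent group is a commutator. This answers a question of Miasnikov. In contrast, there is a number $k$ such that being a product of $k$ commutators is undecidable in every free nilpotent group of class at least $5$ and sufficiently large rank.
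\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group and $g\in G$. We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$; longer commutators are left-normed. The \emph{commutator equation of genus $k$} with coefficient $g$ is
\begin{equation}\label{eq:genus}
 [x_1,y_1]\cdots[x_k,y_k]=g.
\end{equation}
For $g\in[G,G]$, the least $k$ for which it has a solution in $G$ is the \emph{commutator length} of $g$.

\medskip\noindent
\textbf{Commutator problem in a group $G$.} Given $g\in G$, decide whether there are $x,y\in G$ such that
\begin{equation}\label{eq:main}
 [x,y]=g.
\end{equation}

\subsection{The commutator problem in nilpotent groups}
Equations \eqref{eq:genus} are the orientable quadratic equations with one coefficient. In free groups, Wicks \cite{Wicks} described the commutators, and commutator length is computable, although hard to compute \cite{Heuer}. Lysenok and Ushakov \cite{LU} proved that all orientable quadratic equations are decidable in free metabelian groups.

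For nilpotent groups, Miasnikov asked whether the commutator problem is decidable (a) in every finitely generated nilpotent group of class $2$, and (b) in every finitely generated free nilpotent group \cite[Problem N8]{BMS}. Roman'kov \cite{Rom16} answered (a) in the negative. Question (b) is easy in class $2$, where the commutator length of $g$ is half the rank of the associated skew-symmetric integer matrix. To our knowledge, (b) has remained open in general.

\subsection{Main results}
Let $N_{n,c}$ denote the free nilpotent group of rank $n$ and class $c$. Our first theorem answers question (b).

\begin{theorem}\label{th:one}
There is an algorithm which, given $n$, $c$ and $g\in N_{n,c}$, decides whether $g$ is a commutator in $N_{n,c}$.
\end{theorem}

Unlike in free and free metabelian groups, decidability does not extend to all genera.

\begin{theorem}\label{th:two}
There is a number $k$ such that, for every $c\ge5$ and all sufficiently large $n$, the set of products of $k$ commutators in $N_{n,c}$ is not recursive.
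\end{theorem}

\begin{theorem}\label{th:three}
Let $c=3$ or $c=4$. An algorithm computing commutator length in $N_{n,c}$, with $n$ as a part of the input, would solve Hilbert's tenth problem over $\Q$.
\end{theorem}

According to the recent preprint \cite{OAI}, no algorithm decides whether a polynomial with integer coefficients, in any number of variables, has a rational zero. We use this result only for the cases $c=3,4$ of the following statement.

\begin{corollary}
For fixed $c$, commutator length in $N_{n,c}$ is computable uniformly in $n$ if and only if $c\le2$.
\end{corollary}

\subsection{Known facts and the method}
General equations in free nilpotent groups are undecidable, as was first shown by Roman'kov \cite{Rom77}. Systems are undecidable in every non-abelian free nilpotent group \cite{DLS}. Single equations are undecidable in class $3$ and large rank \cite{Truss}, and so are equations with one variable in very large class \cite{Repin}. These results do not concern quadratic equations. On the positive side, single equations are decidable in $N_{2,2}$ \cite{DLS}.

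The proof of Theorem \ref{th:one} follows the plan of the abelian reduction in \cite{LU}. One passes to the images of the variables in an abelian group, shows that up to symplectic transformations only finitely many images have to be considered, and recovers a solution from a linear condition. Here the reduction has to be repeated along the lower central series, and a choice made at one level enters later levels non-linearly. The main new step, Proposition \ref{pr:rigid}, shows that these choices cannot vary in a family. It rests on a maximum principle for real polynomials.

In Theorems \ref{th:two} and \ref{th:three} we use another idea of \cite{LU}: the coefficient of an equation constrains the subgroup generated by the abelianized variables. Quadratic polynomials are encoded by triple commutators, as in \cite{Truss,DLS}, but these now have to sit in the coefficient.

\section{Preliminaries}

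\subsection{Leading terms}
Fix $N=N_{n,c}$ with $n,c\ge2$, and call its free generators \emph{letters}. Let $\gamma_i$ be the $i$-th term of its lower central series. Let $L=\bigoplus L_i$ be the free Lie ring on the letters, viewed inside the free associative ring. We use the Magnus--Witt isomorphisms $\gamma_i/\gamma_{i+1}\simeq L_i$ for $i\le c$ \cite[Chapter 5]{MKS}. The class of $x\in\gamma_i$ in $L_i$ is the degree $i$ component of its Magnus expansion, and group commutators induce Lie brackets. If $x\in\gamma_i\setminus\gamma_{i+1}$, we say that $x$ has \emph{weight} $i$ and call this class the \emph{leading term} $\bar x$.

\begin{lemma}\label{lm:correction}
Let $x,y$ have weights $a\le b$, let $d=a+b$ and $j\ge1$. The formula
\[
 \psi(u,v)=[x,y]^{-1}[xu,yv]
\]
defines a map $\psi:\gamma_{a+j}\times\gamma_{b+j}\to\gamma_{d+j}$ with the following properties.
\begin{enumerate}
\item If $d+j\le c$ and $u,v$ have classes $\xi\in L_{a+j}$, $\eta\in L_{b+j}$, then $\psi(u,v)$ has class $[\xi,\bar y]+[\bar x,\eta]$ in $L_{d+j}$.
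\item If $d+2j>c$, then $\gamma_{d+j}$ is abelian and $\psi$ is a homomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $z=[x,y]$. In any group,
\[
 [xu,yv]=([x,v]z^v)^u\,[u,v]\,[u,y]^v,
\]
which gives the first assertion and (1). If $d+2j>c$, then $[u,v]=1$ and $\gamma_{a+j}$ centralizes its subgroup $\gamma_{d+j}$. Hence $\psi(u,v)=[x,v]^z[z,u][z,v][u,y]$, and each factor is multiplicative in $u$ or $v$.
\end{proof}

\subsection{Logarithms}
Put $\fg=L\otimes\C=\bigoplus\fg_i$, and let $\fg_{\ge i}$ and $\fg_{>i}$ have the obvious meaning. The degree $i$ component of $X\in\fg$ is $X_i$, and its lowest non-zero component is its \emph{leading term}. The Mal'cev embedding, which sends each letter to its exponential, assigns to $x\in N$ a computable rational element $\log x\in\fg$, defined modulo $\fg_{>c}$, with the same leading term as $x$.

The next lemma is the usual successive approximation that produces symplectic expansions; compare \cite{Mas}.

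\begin{lemma}\label{lm:log}
For $x\in\gamma_a$ and $y\in\gamma_b$ with $a+b\le c$, there are $X,Y\in\fg$ such that $X\equiv\log x$ and $Y\equiv\log y$ modulo $\fg_{\ge a+b}$, and $[X,Y]\equiv\log[x,y]$ modulo $\fg_{>c}$.
\end{lemma}

\begin{proof}
In the free Lie algebra on $\sx,\sy$, every homogeneous element of degree $s+1\ge 3$ has the form $[p,\sy]+[\sx,q]$ with $p,q$ of degree $s$. The series $\log[e^{\sx},e^{\sy}]$ begins with $[\sx,\sy]$. Correcting one degree at a time, we find $p,q$ in the derived subalgebra such that $[\sx+p,\sy+q]$ agrees with this series up to degree $c$. Substitute $\log x$ and $\log y$. Every monomial of $p$ and $q$ involves both variables, so its value lies in $\fg_{\ge a+b}$.
\end{proof}

\subsection{Two-generator subalgebras}
We use the Shirshov--Witt theorem in its graded form \cite[Chapter 2]{Reu}: \emph{if non-zero homogeneous elements of $\fg$ are listed in order of non-decreasing degree, and none lies in the subalgebra generated by its predecessors, then they freely generate a subalgebra.} In particular, two linearly independent homogeneous elements are free generators of a subalgebra and do not commute.

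\begin{lemma}\label{lm:graded}
Let $A,B\in\fg$ be linearly independent homogeneous elements with $\deg A\le\deg B$, generating a subalgebra $\fh$. Let $p\in\fh\setminus\C A$. Let $s\in\fg_i$ and $t\in\fg_{i'}$, where $i\le i'$, each be zero or of degree at least $\deg B$. If $[s,p]+[A,t]\in\fh$, then $s,t\in\fh$.
\end{lemma}

\begin{proof}
Let $\fh_1$ be generated by $\fh$ and $s$. It is free on $A,B$ or on $A,B,s$. If $t\notin\fh_1$, then $t$ extends this free basis, so $[A,t]\notin\fh_1$, contrary to the hypothesis. Thus $t\in\fh_1$, and it remains to show that $s\in\fh$.

Otherwise, take the components of degree one in the free generator $s$. We get $[s,p]+[A,t']=0$ for some $t'\in\fh_1$. Expand this in the free associative algebra on $A,B,s$ and keep the words that begin with $s$. The result is $sp=srA$ for some $r$ in the enveloping algebra $U(\fh)$. But $\fh\cap U(\fh)A=\C A$ by the Poincar\'e--Birkhoff--Witt theorem, so $p\in\C A$, a contradiction.
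\end{proof}

We also need a filtered version. Let $X,W\in\fg$ have linearly independent leading terms of degrees $a\le a'$. Let $\ff$ be the free complex Lie algebra on $\sx,\sw$, graded by giving them weights $a,a'$. Define a homomorphism
\begin{equation}\label{eq:phi}
 \varphi:\ff\to\fg,\qquad \sx\mapsto X,\quad \sw\mapsto W.
\end{equation}
The leading terms of $X$ and $W$ freely generate a subalgebra $\fh$. Therefore $\varphi(p)\in\fg_{\ge i}$ if and only if $p\in\ff_{\ge i}$, and the leading terms of elements of $\varphi(\ff)$ are exactly the non-zero homogeneous elements of $\fh$.

\begin{lemma}\label{lm:filtered}
Suppose that the leading term of $p\in\ff$ has weight $\mu$ and is not a multiple of $\sx$. If $S,T\in\fg_{\ge a'}$ and
\[
 [S,\varphi(p)]+[X,T]\in\varphi(\ff)+\fg_{>m},
\]
then $S\in\varphi(\ff)+\fg_{>m-\mu}$ and $T\in\varphi(\ff)+\fg_{>m-a}$.
\end{lemma}

\begin{proof}
Subtracting elements of $\varphi(\ff_{\ge a'})$ from $S$ and $T$ preserves the hypothesis. Suppose we have arranged that $S\in\fg_{\ge i-\mu}$ and $T\in\fg_{\ge i-a}$, where $i\le m$; this is automatic for $i=0$. Taking components of degree $i$ gives
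\[
 [S_{i-\mu},\varphi(p)_\mu]+[X_a,T_{i-a}]\in\fh.
\]
By Lemma \ref{lm:graded}, both $S_{i-\mu}$ and $T_{i-a}$ lie in $\fh$. So they can be removed by a further subtraction, and we pass from $i$ to $i+1$.
\end{proof}

\begin{lemma}\label{lm:subgroup}
Let $x,y\in N$ have linearly independent leading terms, generating a subring $H=\bigoplus H_i$ of $L$. For $i\le c$, the image of $\gp{x,y}\cap\gamma_i$ in $L_i$ is $H_i$.
\end{lemma}

\begin{proof}
Every element of $\gp{x,y}$ is an ordered product of powers of basic commutators in $x,y$. The corresponding Lie monomials in $\bar x,\bar y$ form a basis of $H$, because $\bar x,\bar y$ are free generators. Those of degree at most $c$ are the leading terms of the basic commutators, and the remaining basic commutators are trivial. Hence such a product lies in $\gamma_i$ exactly when the exponents belonging to monomials of degree less than $i$ vanish. Its class is then an arbitrary integer combination of the monomials of degree $i$.
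\end{proof}

\section{Graded reduction}

Suppose that $(x,y)$ solves \eqref{eq:main}. By Lemma \ref{lm:correction}, the lowest terms $\xi,\eta$ of a correction leading to another solution satisfy
\begin{equation}\label{eq:kernel}
 [\xi,\bar y]+[\bar x,\eta]=0.
\end{equation}
Assume $\deg\bar x\le\deg\bar y$. If $\deg\xi\ge\deg\bar y$, then Lemma \ref{lm:graded} places $\xi$ and $\eta$ in the subalgebra generated by $\bar x,\bar y$. In lower degrees there can be other solutions. For example, if $\bar y=[\bar x,[\bar x,w]]$ with $\deg w>\deg\bar x$, then $\xi=w$, $\eta=-[w,[\bar x,w]]$ satisfies \eqref{eq:kernel}. We first show that such solutions are obstructed at the second order.

\subsection{A mean value identity}

\begin{lemma}\label{lm:mean}
Let $\ff$ be the free complex Lie algebra on $\sx,\sw$. Let $p\in[\ff,\ff]$ be homogeneous of degree $r\ge1$ in $\sw$, and let $q,p_0,\dots,p_l\in\ff$ be homogeneous of degree $r+1$ in $\sw$. Suppose that
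\begin{gather}
 [\sw,p]+[\sx,q]=0,\qquad [\sw,p_i]\in[\sx,\ff]\quad(0\le i\le l),\label{eq:first}\\
 [\sw,q]+\sum_i\,[(\ad\sx)^i\sw,\,p_i]\in[\sx,\ff].\label{eq:second}
\end{gather}
Then $p=0$.
\end{lemma}

\begin{proof}
We use a standard encoding of words by commutative monomials (see, for instance, \cite{Sch}):
\[
 \sx^{k_0}\sw\sx^{k_1}\sw\cdots\sw\sx^{k_s}\longleftrightarrow t_0^{k_0}t_1^{k_1}\cdots t_s^{k_s}.
\]
An element $F$ of degree $s$ in $\sw$ becomes a polynomial $F(t_0,\dots,t_s)$. If $F'$ has degree $s'$ in $\sw$, then $FF'$ becomes $F(t_0,\dots,t_s)F'(t_s,\dots,t_{s+s'})$. In particular, $[\sx,F]$ becomes $(t_0-t_s)F$, and $(\ad\sx)^i\sw$ becomes $(t_0-t_1)^i$.

The first relation in \eqref{eq:first} now reads
\begin{equation}\label{eq:difference}
 (t_0-t_{r+1})\,q(t_0,\dots,t_{r+1})=p(t_0,\dots,t_r)-p(t_1,\dots,t_{r+1}).
\end{equation}
Setting $t_{r+1}=t_0$ shows that $p$ is invariant under cyclic shifts of its arguments. For the same reason, so is each $p_i$. Setting $t_{r+2}=t_0$ in \eqref{eq:second}, we therefore get
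\begin{multline*}
 q(t_1,\dots,t_{r+1},t_0)-q(t_0,\dots,t_{r+1})\\
 +\sum_i\bigl((t_0-t_1)^i-(t_{r+1}-t_0)^i\bigr)p_i(t_0,\dots,t_{r+1})=0.
\end{multline*}
Choose $t_0=(t_1+t_{r+1})/2$. The sum vanishes, so the two values of $q$ are equal. Multiply them by $t_1-t_0=t_0-t_{r+1}$ and apply \eqref{eq:difference} to each. Using cyclic invariance, we obtain
\begin{equation}\label{eq:mean}
 2p(t_1,\dots,t_{r+1})=p(t_0,t_2,\dots,t_{r+1})+p(t_1,\dots,t_r,t_0).
\end{equation}
Thus, for any two cyclically adjacent arguments, $p$ is the mean of the two values obtained by replacing one or the other argument with their midpoint.

Let $F$ be one of the functions $\pm\operatorname{Re}p$, $\pm\operatorname{Im}p$ on the cube $[0,1]^{r+1}$. It has the same mean value property. Among its maximum points, choose one with the least sum of coordinates. If two adjacent coordinates were different, replacing the larger one by their midpoint would give a maximum point with a smaller sum. So all coordinates are equal.

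Finally, $p(t,\dots,t)$ is the image of $p$ under the homomorphism $\sx\mapsto t$, $\sw\mapsto1$ to a commutative ring. It is zero because $p\in[\ff,\ff]$. Hence $F\le0$ on the cube for all four choices of $F$, and $p=0$.
\end{proof}

\subsection{Rigidity in low degrees}

\begin{proposition}\label{pr:rigid}
Let $a\ge1$, $j\ge0$, $b>a+j$ and $d=a+b$. Let $Z\in\fg$ have leading term of degree $d$. Consider the pairs $(X,Y)\in\fg_{\ge a}\times\fg_{\ge b}$ such that
\begin{equation}\label{eq:lie}
 [X,Y]\equiv Z\pmod{\fg_{>d+2j}}.
\end{equation}
\begin{enumerate}
\item If $j=0$, then the components $X_a$ lie on finitely many lines through the origin.
\item If $j\ge1$ and $X_a,\dots,X_{a+j-1}$ are prescribed, then $X_{a+j}$ takes finitely many values.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $a'=a+j$ and $m=d+2j$. Only finitely many components of $X,Y$ enter \eqref{eq:lie}, so we are dealing with a complex affine variety. On it $X_a\ne0$ and $Y_b\ne0$. In case (1), rescale $X$ and $Y$ so that a chosen coordinate of $X_a$ equals $1$. It suffices to show, for each choice of the coordinate, that $X_a$ takes finitely many values.

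Suppose that $X_{a'}$ takes infinitely many values. Then it is non-constant on an irreducible component of the variety, and its differential is non-zero at some smooth point. Hence there is a holomorphic curve of solutions
\[
 X+\lambda W+\lambda^2S+\cdots,\qquad Y+\lambda Y'+\lambda^2Y''+\cdots,
\]
with $W,S\in\fg_{\ge a'}$, $W_{a'}\ne0$ and $Y',Y''\in\fg_{\ge b}$. The elements $X_a$ and $W_{a'}$ are linearly independent: by the normalization in case (1), and by their degrees in case (2). The coefficients of $\lambda$ and $\lambda^2$ in \eqref{eq:lie} give, modulo $\fg_{>m}$,
\begin{align}
 [W,Y]+[X,Y']&\equiv0,\label{eq:d1}\\
 [S,Y]+[W,Y']+[X,Y'']&\equiv0.\label{eq:d2}
\end{align}

\emph{Step 1: passing to two generators.} Define $\varphi$ by \eqref{eq:phi}. Lemma \ref{lm:filtered}, applied to \eqref{eq:d1} with $p=\sw$, gives $P,P'\in\ff$ with
\[
 Y\equiv\varphi(P)\pmod{\fg_{>b+j}},\qquad Y'\equiv\varphi(P')\pmod{\fg_{>b+2j}}.
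\]
The leading term of $P$ has weight $b>a$. Since $S,W\in\fg_{\ge a'}$, we may replace $Y,Y'$ by $\varphi(P),\varphi(P')$ in both congruences. Apply Lemma \ref{lm:filtered} to \eqref{eq:d2} with $p=P$. It gives $R,P''\in\ff$ with
\[
 S\equiv\varphi(R)\pmod{\fg_{>a+2j}},\qquad Y''\equiv\varphi(P'')\pmod{\fg_{>b+2j}}.
\]
Consequently,
\begin{equation}\label{eq:in-f}
 [\sw,P]+[\sx,P']\in\ff_{>m},\qquad [R,P]+[\sw,P']+[\sx,P'']\in\ff_{>m}.
\end{equation}
We may discard the terms of $R$ of weight greater than $a+2j$. These include all monomials containing $\sw$ twice. Thus
\[
 R=\kappa\sx+\sum_i\sigma_i(\ad\sx)^i\sw,\qquad \kappa,\sigma_i\in\C.
\]

\emph{Step 2: separating components.} The algebra $\ff$ is graded both by weight and by degree in $\sw$. Let $p$ be a non-zero component of $P$ of weight $b$, and let $r$ be its degree in $\sw$. As $b>a'$, we have $p\in[\ff,\ff]$ and $r\ge1$. Among the components of degree $r+1$ in $\sw$, let $q$ be the component of $P'$ of weight $b+j$, and let $p_i$ be the component of $\sigma_iP$ of weight $b+j-ia$.

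The brackets $[\sw,p]$ and $[\sw,p_i]$ have weights at most $m$. So the first relation in \eqref{eq:in-f} implies \eqref{eq:first}. The component of the second relation of weight $m$ and degree $r+2$ in $\sw$ gives \eqref{eq:second}. Lemma \ref{lm:mean} now yields $p=0$, a contradiction.
\end{proof}

\begin{remark*}
If $Z$ and the prescribed components are rational, the proposition is effective. The finite sets in question (normalized as above in case (1)) are projections of explicit varieties over $\Q$. Elimination produces, for each coordinate, a non-zero rational polynomial vanishing on its values. We can therefore compute a finite list containing all rational lines in (1), or all rational values in (2).
\end{remark*}

\subsection{Restricting to finitely many leading terms}
Until the end of Section \ref{se:solution}, let $g\in N$ have weight $d\ge2$. The following substitutions do not change $[x,y]$:
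\begin{equation}\label{eq:moves}
 (x,y)\mapsto(y^{\pm1}x,y),\qquad (x,y)\mapsto(x,x^{\pm1}y),\qquad (x,y)\mapsto(y^x,x^{-1}).
\end{equation}

\begin{lemma}\label{lm:type}
If \eqref{eq:main} has a solution, then it has one in $\gamma_a\times\gamma_b$ for some $1\le a\le b$ with $a+b=d$.
\end{lemma}

\begin{proof}
If $\bar x,\bar y$ are linearly dependent, then $x$ and $y$ have the same weight. Running the Euclidean algorithm with the first two substitutions, we make their weights different. So we may assume that $\bar x,\bar y$ are independent. Then $[\bar x,\bar y]\ne0$ and $g\ne1$, so the weights add up to $d$. The third substitution interchanges the weights if necessary.
\end{proof}

Fix such $a,b$. Every solution in $\gamma_a\times\gamma_b$ has weights exactly $a,b$ and satisfies $[\bar x,\bar y]=\bar g$. For $j\ge1$, call a finite set $\CS\subset\gamma_a\times\gamma_b$ \emph{$j$-complete} if the following holds: whenever \eqref{eq:main} has a solution in $\gamma_a\times\gamma_b$, it has one of the form
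\begin{equation}\label{eq:lift}
 (x_0u,\,y_0v),\qquad (x_0,y_0)\in\CS,\quad u\in\gamma_{a+j},\quad v\in\gamma_{b+j}.
\end{equation}
We always discard the pairs for which $[x_0,y_0]\not\equiv g$ modulo $\gamma_{d+j}$. By Lemma \ref{lm:correction}, they cannot occur in \eqref{eq:lift}.

\begin{proposition}\label{pr:leading}
A $1$-complete set can be computed.
\end{proposition}

\begin{proof}
It suffices to list finitely many pairs of leading terms and lift them to $N$ arbitrarily.

Suppose that $a<b$. Proposition \ref{pr:rigid}(1), with $Z=\bar g$, gives finitely many rational lines that may contain $\bar x$. Let $e\in L_a$ be a primitive vector on one of them. Since $\ad e$ is injective on $\fg_b$, there is at most one $f\in L_b\otimes\Q$ with $[e,f]=\bar g$. Then $(\bar x,\bar y)=(le,f/l)$ for an integer $l\ne0$, and $f/l\in L_b$ holds for only finitely many $l$.

Suppose that $a=b$. The bracket $\Lambda^2L_a\to L_{2a}$ is injective, because a word of length $2a$ splits uniquely into two words of length $a$. Hence $\bar g$ determines the bivector $\bar x\wedge\bar y$, and with it the plane $\Pi$ spanned by $\bar x,\bar y$. Write the bivector as $l\,e\wedge f$, where $e,f$ is a basis of $\Pi\cap L_a$ and $l\ge1$. The possible pairs $(\bar x,\bar y)$ are the positively oriented bases of the sublattices of index $l$. There are finitely many sublattices, and the substitutions \eqref{eq:moves} act on the bases of each through $SL_2(\Z)$. So one basis of each sublattice is enough.
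\end{proof}

\subsection{Restricting to finitely many lifts}
In higher degrees, the role of $SL_2(\Z)$ is played by the following transformations of solutions.

\begin{lemma}\label{lm:shift}
Let $(x,y)\in\gamma_a\times\gamma_b$ solve \eqref{eq:main}, and let $H$ be the Lie ring generated by $\bar x,\bar y$. Let $j\ge1$ and $d+j\le c$. If $\xi\in H_{a+j}$ and $\eta\in H_{b+j}$ satisfy \eqref{eq:kernel}, then there is a solution $(xu,yv)$ such that $u\in\gamma_{a+j}$ has class $\xi$ and $v\in\gamma_{b+j}$ has class $\eta$.
\end{lemma}

\begin{proof}
By Lemma \ref{lm:subgroup}, we can choose $u,v\in\gp{x,y}$ with these classes. By Lemma \ref{lm:correction}, $[xu,yv]\equiv g$ modulo $\gamma_{d+j+1}$.

Suppose that the congruence holds modulo $\gamma_{d+i}$, where $i>j$ and $d+i\le c$. The error $[xu,yv]^{-1}g$ belongs to $\gp{x,y}\cap\gamma_{d+i}$. Its class therefore lies in
\[
 H_{d+i}=[H_{a+i},\bar y]+[\bar x,H_{b+i}].
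\]
By Lemmas \ref{lm:subgroup} and \ref{lm:correction}, we can multiply $u$ and $v$ by elements of $\gp{x,y}\cap\gamma_{a+i}$ and $\gp{x,y}\cap\gamma_{b+i}$ so as to move the error into $\gamma_{d+i+1}$. After finitely many steps it is trivial.
\end{proof}

\begin{proposition}\label{pr:step}
If $d+2j\le c$, then a $(j+1)$-complete set can be computed from a $j$-complete set.
\end{proposition}

\begin{proof}
Take a pair $(x_0,y_0)$ from the given set, with leading terms $\bar x,\bar y$. Let $\zeta\in L_{d+j}$ be the class of $[x_0,y_0]^{-1}g$. For a solution \eqref{eq:lift}, the classes $\xi\in L_{a+j}$ and $\eta\in L_{b+j}$ of $u$ and $v$ satisfy
\begin{equation}\label{eq:linear}
 [\xi,\bar y]+[\bar x,\eta]=\zeta.
\end{equation}
It suffices to compute finitely many pairs $(\xi,\eta)$ such that, if a solution \eqref{eq:lift} exists, then one exists with a listed pair. Lifting the listed pairs to $N$ and multiplying $(x_0,y_0)$ by the lifts then gives the required set.

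\emph{Case $a+j<b$.} Apply Lemma \ref{lm:log} to the solution. We get a pair $(X,Y)$ satisfying \eqref{eq:lie} with $Z=\log g$; here we use $d+2j\le c$. Moreover,
\[
 X\equiv\log x_0+\xi\pmod{\fg_{>a+j}}.
\]
So Proposition \ref{pr:rigid}(2) gives a computable finite list of candidates for $\xi$. Each determines at most one $\eta$ by \eqref{eq:linear}, since $\ad\bar x$ is injective on $\fg_{b+j}$.

\emph{Case $a+j\ge b$.} The solutions of \eqref{eq:linear}, if any, form a coset of the lattice $K\le L_{a+j}\times L_{b+j}$ defined by \eqref{eq:kernel}. Let $H$ be the Lie ring generated by $\bar x,\bar y$. By Lemma \ref{lm:graded} with $A=\bar x$ and $B=p=\bar y$, the subgroup
\[
 K_0=K\cap(H_{a+j}\times H_{b+j})
\]
has finite index in $K$. By Lemma \ref{lm:shift}, adding an element of $K_0$ to the pair $(\xi,\eta)$ of a solution gives the pair of another solution. It is therefore enough to list the solutions of \eqref{eq:linear} modulo $K_0$, which is done by integer linear algebra.
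\end{proof}

\section{Solution of the reduced problem}\label{se:solution}

\begin{proof}[Proof of Theorem \ref{th:one}]
The identity is a commutator, and elements of weight $1$ are not. Let $g$ have weight $d\ge2$. By Lemma \ref{lm:type}, it suffices to decide, for each pair $1\le a\le b$ with $a+b=d$, whether there is a solution in $\gamma_a\times\gamma_b$.

Let $j\ge1$ be the least integer with $d+2j>c$. Compute a $j$-complete set $\CS$ by Propositions \ref{pr:leading} and \ref{pr:step}. For $(x_0,y_0)\in\CS$, a solution \eqref{eq:lift} exists if and only if $[x_0,y_0]^{-1}g$ belongs to the image of the map $\psi$ associated with $(x_0,y_0)$.

By Lemma \ref{lm:correction}(2), this map is a homomorphism into the finitely generated abelian group $\gamma_{d+j}$. Its values on basic commutators generate the image. Membership in the image is thus decided by a system of linear equations over $\Z$. All steps are uniform in $n$ and $c$.
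\end{proof}

\section{Equations of higher genus}

In this section $c\ge3$. We write $\hat x\in L_1$ for the abelianization of $x\in N$. The symbols $a_i$, $b$, $b'$ now denote group elements rather than weights.

\subsection{Symplectic transformations}
The first lemma is a special case of the symplectic reduction in \cite[Section 4.1]{LU}.

\begin{lemma}\label{lm:sympl}
If $g\in\gamma_3$ and \eqref{eq:genus} has a solution, then it has one with all $y_i\in\gamma_2$. Keeping this property, we can transform $(\hat x_1,\dots,\hat x_k)$ by any matrix in $GL_k(\Z)$.
\end{lemma}

\begin{proof}
The automorphisms of the free group of rank $2k$ that fix the left-hand side of \eqref{eq:genus} induce all of $Sp(2k,\Z)$ on its abelianization; see \cite[Theorem 6.4]{FM}. The tuple $(\hat x_i,\hat y_i)$ defines a map $\operatorname{Hom}(L_1,\Z)\to\Z^{2k}$. Its image is isotropic, since $\sum\hat x_i\wedge\hat y_i=0$. A symplectic transformation moves the image into the coordinate Lagrangian summand on which the $y$-coordinates vanish. The stabilizer of this summand acts on it as $GL_k(\Z)$.
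\end{proof}

\begin{lemma}\label{lm:prefix}
Let $E$ be a set of free generators of a free associative algebra over $\Q$, not necessarily all of them. If $\sum_{h\in E}[h,p_h]=0$, then the elements $p_h$ involve only generators from $E$.
\end{lemma}

\begin{proof}
Otherwise, among the words occurring in the elements $p_h$ and containing a generator outside $E$, choose one with the longest initial segment in $E$. Say $w$ occurs in $p_h$. The word $hw$ occurs in $hp_h$, in no other $h'p_{h'}$, and in no $p_{h'}h'$. So it does not cancel.
\end{proof}

\subsection{Prescribing the abelianized variables}
Fix $k$ and a set $E$ of letters, and put $s=2k(c-2)+1$. Adjoin \emph{auxiliary} letters $d_{h,j,\nu}$ for $h\in E$, $1\le j\le s$ and $2\le\nu\le c$. Define the central element
\begin{equation}\label{eq:f}
 f=\prod_{h\in E}\prod_{j=1}^s\bigl[h,[d_{h,j,2},\dots,d_{h,j,c}]\bigr].
\end{equation}
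The use of vectors of large support in the next proof is borrowed from the slice rank method \cite{Tao}.

\begin{lemma}\label{lm:force}
Let $g=g_0f$, where $g_0$ is a word without auxiliary letters, and let $(x_i,y_i)$ solve \eqref{eq:genus}. For every field $\mathbb F$, the span of the elements $\hat x_i,\hat y_i$ in $L_1\otimes\mathbb F$ contains $E$.
\end{lemma}

\begin{proof}
Otherwise there are $h\in E$ and a linear form $\chi_1$ that vanishes on all $\hat x_i,\hat y_i$ but not on $h$. Given further forms $\chi_2,\dots,\chi_c$, define $\rho:N\to UT_{c+1}(\mathbb F)$ by sending a letter $e$ to the matrix with superdiagonal $\chi_1(e),\dots,\chi_c(e)$ and zeros above it. Number the rows and columns from $0$. The entry $(0,\nu)$ of $\rho(z)$ is the value of $\chi_1\otimes\dots\otimes\chi_\nu$ on the degree $\nu$ Magnus component of $z$.

Put $J_1=\{1,\dots,s\}$. For $\nu=2,\dots,c-1$, choose $\chi_\nu$ supported on the letters $d_{h,j,\nu}$ with $j\in J_{\nu-1}$, so that the entry $(0,\nu)$ vanishes in all $\rho(x_i),\rho(y_i)$. These are $2k$ homogeneous linear conditions. A subspace of dimension $t$ in a coordinate space contains a vector with at least $t$ non-zero coordinates. So we can arrange that
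\[
 J_\nu=\{j:\chi_\nu(d_{h,j,\nu})\ne0\}
\]
has at least $|J_{\nu-1}|-2k$ elements. Finally, pick $j_0\in J_{c-1}$ and let $\chi_c$ be the coordinate form of $d_{h,j_0,c}$.

All $\rho(x_i),\rho(y_i)$ now have first row of the form $(1,0,\dots,0,*)$. Such matrices form a subgroup on which the corner entry is additive. Hence the corner entry of $\rho(g)$ is zero. On the other hand, the corner entry of $\rho(g_0)$ is zero because $\chi_2$ vanishes on its letters, while the central matrix $\rho(f)$ has corner entry
\[
 \chi_1(h)\chi_2(d_{h,j_0,2})\cdots\chi_c(d_{h,j_0,c})\ne0.
\]
This is a contradiction.
\end{proof}

Both reductions below use the identity
\begin{equation}\label{eq:triple}
 [[Y,A],B]=YAB-AYB-BYA+BAY.
\end{equation}

\subsection{The case of class at least 5}
Consider quadratic forms with integer coefficients
\[
 Q_l(t_0,\dots,t_r)=\sum_{0\le\alpha\le\beta\le r}q^l_{\alpha\beta}t_\alpha t_\beta,\qquad l=1,\dots,m.
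\]
There are fixed $r,m$ for which it is undecidable whether such forms have a common integer zero with $t_0=1$. Indeed, take a Diophantine equation with a parameter that defines a non-recursive set \cite{Mat}, introduce an unknown for each subexpression, and homogenize.

Let $c\ge5$. Take the letters
\[
 E=\{a_1,\dots,a_r,e_0,\dots,e_m\},
\]
two more letters $b,b'$, and the auxiliary letters for $k=|E|=r+m+1$. Put $a_0=[b,b']$. Let $Y_l=[e_l,e_0,\dots,e_0]$ have weight $c-4$, so that $Y_l=e_l$ when $c=5$. With $f$ as in \eqref{eq:f}, define
\[
 g=g_0f,\qquad g_0=\prod_{l=1}^m\prod_{\alpha\le\beta}[Y_l,a_\alpha,a_\beta]^{q^l_{\alpha\beta}}.
\]
All factors lie in the abelian group $\gamma_{c-2}$.

\begin{proposition}\label{pr:integer}
The element $g$ is a product of $k$ commutators if and only if the forms $Q_l$ have a common integer zero with $t_0=1$.
\end{proposition}

\begin{proof}
\emph{The `if' part.} Let $t$ be such a zero. Put $w=a_0$ and $z_\alpha=a_\alpha w^{-t_\alpha}$; in particular, $z_0=1$. Let $x_1,\dots,x_k$ be the elements $z_1,\dots,z_r,e_0,\dots,e_m$, and let $G$ be the subgroup they generate. The map
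\[
 (y_1,\dots,y_k)\mapsto\prod_i[x_i,y_i]
\]
is a homomorphism $(\gamma_{c-2})^k\to\gamma_{c-1}$. Its image $M$ contains $f$, is centralized by $\gamma_2$, and is normalized by $G$.

Work in $G\gamma_2/M$. There $G$ commutes with $\gamma_{c-2}$. By induction on $i$ and the three subgroups lemma, $\gamma_i(G)$ commutes with $\gamma_j$ whenever $j\ge2$ and $i+j\ge c-1$. Since $Y_l\in\gamma_{c-4}(G)$ and $a_\alpha=z_\alpha w^{t_\alpha}$, it follows that, modulo $M$,
\begin{align*}
 [Y_l,a_\alpha]&\equiv[Y_l,w^{t_\alpha}]\,[Y_l,z_\alpha],\\
 [Y_l,a_\alpha,a_\beta]&\equiv[Y_l,w,w]^{t_\alpha t_\beta}\,[Y_l,z_\alpha,z_\beta].
\end{align*}
The total exponent of $[Y_l,w,w]$ in $g_0$ is $Q_l(t)=0$. Hence $g\in\gamma_{c-2}(G)M$.

Modulo $\gamma_{c-1}(G)\le M$, every element of $\gamma_{c-2}(G)$ has the form $\prod[x_i,y_i]$ with $y_i\in\gamma_{c-3}(G)$. So
\[
 g=\prod_i[x_i,y_i]\prod_i[x_i,y_i']
\]
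for such $y_i$ and some $y_i'\in\gamma_{c-2}$. As $\gamma_{c-2}$ is abelian, this equals $\prod[x_i,y_iy_i']$.

\emph{The `only if' part.} Take a solution with all $y_i\in\gamma_2$, by Lemma \ref{lm:sympl}. Applying Lemma \ref{lm:force} over $\Q$ and over all prime fields shows that $\hat x_1,\dots,\hat x_k$ is a basis of the lattice spanned by $E$. By Lemma \ref{lm:sympl} again, we may index the variables by $h\in E$ and assume that $\hat x_h=h$.

The elements $x_h$ and the letters outside $E$ then freely generate $N$. Define an endomorphism $\rho$ by
\[
 x_{a_\alpha}\mapsto1\quad(1\le\alpha\le r),\qquad x_{e_l}\mapsto e_l\quad(0\le l\le m),
\]
fixing $b,b'$ and killing the auxiliary letters. For each $\alpha\ge0$ we have $\rho(a_\alpha)\in\gamma_2$; let $w_\alpha\in L_2$ be its class. Then $\rho(g)\in\gamma_c$ has class
\[
 Z=\sum_l\sum_{\alpha\le\beta}q^l_{\alpha\beta}\,[[\bar Y_l,w_\alpha],w_\beta]\in L_c.
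\]
Also $\rho(g)=\prod_l[e_l,v_l]$ in some order, where $v_l=\rho(y_{e_l})$.

We claim that every word of $Z$ begins or ends with one of $e_0,\dots,e_m$. Let $\pi$ be the retraction onto $\gp{e_0,\dots,e_m}$ that kills the other letters. Write $v_l=\pi(v_l)u_l$ with $u_l\in\ker\pi$. If all $u_l$ lie in $\gamma_i$, then
\begin{equation}\label{eq:retract}
 \rho(g)\equiv\pi\rho(g)\prod_l[e_l,u_l]\pmod{\gamma_{i+2}}.
\end{equation}
For $i\le c-2$, the classes $\eta_l\in L_i$ of the $u_l$ therefore satisfy $\sum[e_l,\eta_l]=0$. By Lemma \ref{lm:prefix}, they involve only $e_0,\dots,e_m$. Since they are killed by $\pi$, they vanish. By induction, all $u_l$ lie in $\gamma_{c-1}$, and \eqref{eq:retract} with $i=c-1$ proves the claim.

Let $t_\alpha\in\Z$ be the coefficient of $bb'$ in $w_\alpha$, so $t_0=1$. By \eqref{eq:triple}, the coefficient of the word $bb'e_le_0^{c-5}bb'$ in $Z$ is $-2Q_l(t)$. By the claim, it is zero for each $l=1,\dots,m$.
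\end{proof}

\begin{proof}[Proof of Theorem \ref{th:two}]
The number $k=r+m+1$ is fixed, and the number of letters depends only on $c$. Proposition \ref{pr:integer} proves the theorem for this rank. It follows for larger ranks because commutator length in a retract agrees with commutator length in the ambient group.
\end{proof}

\subsection{The cases of class 3 and 4}
Now let
\[
 Q_l(t_1,\dots,t_r)=\sum_{1\le\alpha\le\beta\le r}q^l_{\alpha\beta}t_\alpha t_\beta,\qquad l=1,\dots,m,
\]
be quadratic forms with integer coefficients. For $1\le l\le m$ and $1\le j\le r$, put $Y_{lj}=e_{lj}$ if $c=3$, and $Y_{lj}=[e_{lj},e'_{lj}]$ if $c=4$, where all the letters are distinct. Let $E$ be the set of these letters, and put $k=|E|+r-1$. Add letters $a_1,\dots,a_r$ and the auxiliary letters, and define
\[
 g=g_0f\in\gamma_c,\qquad g_0=\prod_{l,j}\prod_{\alpha\le\beta}[Y_{lj},a_\alpha,a_\beta]^{q^l_{\alpha\beta}}.
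\]

\begin{proposition}\label{pr:rational}
The element $g$ is a product of $k$ commutators if and only if the forms $Q_l$ have a non-trivial common rational zero.
\end{proposition}

\begin{proof}
Let $Z\in L_c$ be the class of $g$. We regard $t\in\Q^r$ as a linear form on $L_1\otimes\Q$ that takes the value $t_\alpha$ on $a_\alpha$ and vanishes on the other letters.

Suppose that $t$ is a common zero; we may take it integral and primitive. Choose $w\in\sum\Z a_\alpha$ with $t(w)=1$. Let $P\le L_1$ be the lattice of rank $k$ spanned by $E$ and the elements $a_\alpha-t_\alpha w$. By the Jacobi identity, $[P,L]$ contains all brackets in which one entry belongs to the subring generated by $P$. Hence
\[
 Z\equiv\sum_{l,j}Q_l(t)\,[[\bar Y_{lj},w],w]=0\pmod{[P,L_{c-1}]}.
\]
Lifting a basis of $P$ to $N$, we write $g$ as a product of $k$ commutators.

Conversely, let \eqref{eq:genus} have a solution. By Lemma \ref{lm:sympl}, we may assume that all $y_i\in\gamma_2$, that $\hat x_1,\dots,\hat x_{k'}$ are independent, and that $\hat x_i=0$ for $i>k'$. By Lemma \ref{lm:force}, the rational span $P$ of the $\hat x_i$ contains $E$. Thus $k-k'\le r-1$, and some non-zero $t\in\Q^r$ vanishes on $P$.

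Contract the tensor $Z$ with $t$ in the first and last positions. By \eqref{eq:triple}, the result is
\begin{equation}\label{eq:contraction}
 -2\sum_{l,j}Q_l(t)\,\bar Y_{lj}.
\end{equation}
If $c=3$, then $Z\in[P,L_2\otimes\Q]$. So \eqref{eq:contraction} is zero, and all $Q_l(t)$ vanish.

Let $c=4$. Denote by $\xi_{i\nu}$ and $\eta_{i\nu}$ the degree $\nu$ Magnus components of $x_i$ and $y_i$. Degree $3$ of \eqref{eq:genus} gives $\sum_{i\le k'}[\xi_{i1},\eta_{i2}]=0$. Extending $\hat x_1,\dots,\hat x_{k'}$ to a basis of $L_1\otimes\Q$ and applying Lemma \ref{lm:prefix}, we get $\eta_{i2}\in P\otimes P$ for $i\le k'$. Degree $4$ gives
\[
 Z=\sum_{i=1}^k\bigl([\xi_{i1},\eta_{i3}]+[\xi_{i2},\eta_{i2}]-\xi_{i1}[\xi_{i1},\eta_{i2}]\bigr).
\]
The contraction kills the summands with $i\le k'$. Each remaining summand equals $[\xi_{i2},\eta_{i2}]$ and contracts to a $2$-tensor of rank at most $2$. So \eqref{eq:contraction} has rank at most $2(r-1)$. If some $Q_l(t)$ were non-zero, its rank would be at least $2r$.
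\end{proof}

\begin{proof}[Proof of Theorem \ref{th:three}]
By a Veronese embedding, a projective variety over $\Q$ can be effectively presented as an intersection of quadrics. So Proposition \ref{pr:rational} turns an algorithm for commutator length into an algorithm deciding whether a projective variety has a rational point. By Poonen \cite{Poonen}, such an algorithm, even one restricted to smooth geometrically integral projective varieties, yields an algorithm for arbitrary varieties over $\Q$.
\end{proof}

\section{Open problems}

We do not know the least genus for which \eqref{eq:genus} is undecidable in some free nilpotent group. By Theorem \ref{th:one} it is at least $2$, while the genus in Theorem \ref{th:two} is governed by the size of a universal system of quadratic Diophantine equations. The case of genus $2$ is the natural next question.

In Theorem \ref{th:three} the rank is a part of the input. It would be interesting to know whether commutator length is already uncomputable in a single free nilpotent group of class $3$ or $4$.

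Finally, we have not estimated the running time of the algorithm in Theorem \ref{th:one}. Is the commutator problem in a fixed group $N_{n,c}$ solvable in time polynomial in the length of the input word?

\end{document}
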